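\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title[The sharp divergence threshold for the $G$-equation]{The sharp divergence threshold and the rate of homogenization for the $G$-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $G$-equation in $\R^N$ with a compressible advection $V$ which is periodic in space and time. We prove that it homogenizes, at the optimal rate $O(\ep)$ and uniformly in time, if the time average of $\|\dv V\|_{L^N}$ is at most $2\sqrt\pi$ for $N=2$, or less than $4$ for $N\ge3$. For every other value homogenization can fail. In the same range all compact fronts stay at a bounded distance from the growing Wulff shape. We then drop all assumptions on the divergence and give a necessary and sufficient condition for homogenization. In the plane, homogenization with a nondegenerate limit always takes place at rate $O(\ep)$, while in higher dimensions it can be arbitrarily slow. Finally, for every $V$ and all but countably many laminar speeds, the solutions have a strong two-scale limit.
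\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $\ep\to0$, of the viscosity solution of
\begin{equation}\label{eq:G}
\begin{cases}
u^\ep_t=|Du^\ep|+\la V(\frac x\ep,\frac t\ep),Du^\ep\ra&\text{in }\R^N\times(0,\infty),\\
u^\ep=u_0&\text{on }\R^N\times\{0\}.
\end{cases}
\end{equation}
This is the $G$-equation of turbulent combustion. Its level sets describe a flame which burns at unit normal speed while being carried by a fluid of velocity $-V$; see the survey \cite{XYR}. Throughout, $N\ge2$, the field $V:\R^{N+1}\to\R^N$ is Lipschitz continuous and $\Z^{N+1}$-periodic, and $u_0$ is Lipschitz continuous. We say that $V$ \emph{homogenizes} if, for every such $u_0$, the $u^\ep$'s converge locally uniformly.

The Hamiltonian is not coercive where $|V|\ge1$, and a strong sink can prevent homogenization. Cardaliaguet, Nolen and Souganidis \cite{CNS} proved that $V$ homogenizes, with error $O(\ep^{1/3})$ on bounded time intervals, if $\|\dv V(\cdot,t)\|_{L^N(\T^N)}\le1/c_I$ for all $t$, with strict inequality on average. Here $c_I$ is the isoperimetric constant of the unit cube, so that $1/c_I\le2^{1-1/N}$. For time-independent fields, Xin and Yu \cite{XY} treated sums of a divergence free field and a field of norm less than one. Siconolfi \cite{Si}, also for time-independent fields, replaced $c_I$ by the constant of the torus, which gives a threshold of at most $2^{2-1/N}$. Tran and Yu \cite{TY} obtained the rate $O(\ep)$ for coercive convex Hamiltonians. In a remark after their proof they point out that the method adapts to the $G$-equation, and they suggest that, in the convex setting, the rate is likely to be $O(\ep)$ whenever homogenization holds.

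We find the exact threshold, and we describe what happens beyond it. The statements need some notation. Let $X=\T^N\times\T$, let $B_r$ be the closed ball of radius $r$ about the origin, and let $d_H$ be the Hausdorff distance. A \emph{trajectory} from $z=(y,s)$ is a Lipschitz curve $\gamma$ in $\R^N$ such that
\begin{equation}\label{eq:traj}
\gamma(0)=y\qquad\text{and}\qquad|\gamma'(r)-V(\gamma(r),s-r)|\le1\quad\text{for a.e. }r\ge0 .
\end{equation}
We say that $z$ \emph{leads to} the point $(\gamma(r),s-r)$ of $X$ in time $r$. We write $\Delta_t(z)$ for the set of all displacements $\gamma(t)-y$. The control formula reads
\begin{equation}\label{eq:control}
u^\ep(x,t)=\max\big\{u_0(x+\ep d):\ d\in\Delta_{t/\ep}(x/\ep,t/\ep)\big\}.
\end{equation}
For every $V$, subadditivity shows that the limit
\[
\bar H(P)=\lim_{t\to\infty}\frac1t\,\sup_{z\in X}\ \max_{d\in\Delta_t(z)}\la P,d\ra
\]
exists. It is the support function of a compact convex set $\cR$, and $\bar u(x,t)=\max_{v\in\cR}u_0(x+tv)$ is the solution of $\bar u_t=\bar H(D\bar u)$ with datum $u_0$. Finally set
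\[
\beta=\int_0^1\|\dv_xV(\cdot,t)\|_{L^N(\T^N)}\,dt,\qquad
\Lambda_N=\begin{cases}2\sqrt\pi&\text{if }N=2,\\ 4&\text{if }N\ge3.\end{cases}
\]

Our main result is:

\begin{Theorem}\label{th:main}
{\rm(i)} Assume that $\beta<\Lambda_N$. There is a constant $C_N$, depending only on $N$, such that, for all $\ep>0$ and $P\in\R^N$,
\[
\sup_{\R^N\times[0,\infty)}|u^\ep-\bar u|\le\frac{C_N(1+\|V\|_\infty)}{\Lambda_N-\beta}\,\|Du_0\|_\infty\,\ep
\qquad\text{and}\qquad
\bar H(P)+\bar H(-P)\ge\frac{\Lambda_N-\beta}{C_N}\,|P| .
\]
If $N=2$ and $\beta=\Lambda_2$, both estimates hold with $\Lambda_N-\beta$ replaced by a positive number which depends only on the Lipschitz constant of $V$.

{\rm(ii)} Every other value of $\beta$, that is $\beta>2\sqrt\pi$ for $N=2$ and $\beta\ge4$ for $N\ge3$, is attained by a time-independent field which does not homogenize.
\end{Theorem}

No smallness is required at individual times. The second estimate shows that $\cR$ has an interior point $c$, so that $\bar H-\la c,\cdot\ra$ is coercive. The power of $\ep$ is optimal. Indeed, for $u_0=\la P,\cdot\ra$, scaling gives $\sup|u^\ep-\bar u|=\ep\sup|u^1-\bar u|$, and this is not zero unless $\la V,P\ra$ is constant. We do not claim that the dependence on $\Lambda_N-\beta$ is optimal.

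The threshold comes from a sharp isoperimetric inequality on the torus, Lemma \ref{lem:iso}. Once this is known, the bare fact of homogenization for time-independent fields with $\beta<\Lambda_N$ could also be derived from \cite{XY} by duality. The passage from controllability to the rate $O(\ep)$ is the adaptation of Burago's argument \cite{Bu} anticipated in \cite{TY}.

The obstructions to homogenization are the \emph{traps}, by which we mean the nonempty sets $\cT\subset X$ whose points lead only to points of $\cT$. A positive integer $T$ is a \emph{waiting time} if $\Delta_T(z)+\Z^N=\R^N$ for all $z\in X$. For a nonempty compact set $K_0\subset\R^N$, the burnt region at time $t$ is
\[
K(t)=\{x\in\R^N:\ (x+\Delta_t(x,t))\cap K_0\neq\emptyset\},
\]
and the Wulff shape is $\cW=-\cR$. The next result characterizes convergence to it.

\begin{Theorem}\label{th:wulff}
The following are equivalent.
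\begin{itemize}
\item[(i)] The only trap is $X$.
\item[(ii)] There is a waiting time.
\item[(iii)] The set $\cW$ has an interior point $c$ and, for every nonempty compact $K_0$, there is $C$ such that, for all $t\ge C$,
\[
tc+(t-C)(\cW-c)\subset K(t)\subset tc+(t+C)(\cW-c).
\]
\end{itemize}
They hold under the assumptions of Theorem \ref{th:main}{\rm(i)}, and they imply that $|u^\ep-\bar u|\le C\|Du_0\|_\infty\,\ep$ in $\R^N\times[0,\infty)$.
\end{Theorem}

The inner inclusion of \cite[Theorem 1.5]{CNS} has an error $t^{2/3}$ and requires $K_0$ to contain a large cube. The authors ask whether this size condition is needed, and Theorem \ref{th:wulff} shows that it is not. For time-independent fields, the role of (i) in homogenization was identified in \cite{Si}.

In the remaining results nothing is assumed about the divergence. A trajectory is \emph{closed} if it returns to its initial point of $X$ at some time $n\ge1$. Its \emph{mean velocity} is then $(\gamma(n)-\gamma(0))/n$.

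\begin{Theorem}\label{th:iff}
Every $V$ has a finite nonempty family of minimal traps $\cT_i$. Let $\cP_i$ be the closure of the set of mean velocities of the closed trajectories in $\cT_i$. Then $V$ homogenizes if and only if $\cP_i=\cR$ for all $i$. In this case the limit is $\bar u$.
\end{Theorem}

Minimal traps are a version of the invariant control sets of \cite{CK}; see also the ergodic attractor of \cite{Ar}. We use Theorem \ref{th:iff} to decide when the principle suggested in \cite{TY} is valid for \eqref{eq:G}.

\begin{Theorem}\label{th:rate}
{\rm(i)} Let $N=2$. If $V$ homogenizes and $\cR$ has nonempty interior, there is $C=C(V)$ such that $|u^\ep-\bar u|\le C\|Du_0\|_\infty\,\ep$ in $\R^2\times[0,\infty)$.

{\rm(ii)} Let $N\ge2$ and let $\omega(\ep)>0$ tend to $0$ as $\ep\to0$. There is a smooth time-independent $V$ which homogenizes and is such that, for $u_0(x)=x_N$ and all small $\ep$,
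\[
\sup_{|x|\le1}|u^\ep(x,1)-\bar u(x,1)|\ge\omega(\ep).
\]
If $N\ge3$, this field satisfies $\bar H(P)\ge\max_j|P_j|$ for all $P$.
\end{Theorem}

Thus neither the restriction on the dimension nor the nondegeneracy of $\cR$ can be removed from (i).

The last result identifies the limit whether or not $V$ homogenizes. We replace $|Du^\ep|$ in \eqref{eq:G} by $\sigma|Du^\ep|$, where $\sigma>0$ is the laminar speed.

\begin{Theorem}\label{th:two}
{\rm(i)} For every $V$ there is an at most countable set $\Sigma\subset(0,\infty)$ with the following property. If $\sigma\notin\Sigma$, there is a bounded measurable family $(\cR(z))_{z\in X}$ of nonempty compact sets such that, for all $u_0$, the function $U(x,t,z)=\max_{v\in\cR(z)}u_0(x+tv)$ satisfies
\begin{equation}\label{eq:two}
u^\ep(x,t)-U\big(x,t,(x/\ep,t/\ep)\big)\to0\quad\text{in }L^1_{\rm loc}(\R^N\times[0,\infty)).
\end{equation}
In particular $u^\ep$ converges weakly to $\int_XU(\cdot,\cdot,z)\,dz$.

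{\rm(ii)} If $N\ge4$, there is a time-independent $V$ for which no such family exists when $\sigma=1$.
\end{Theorem}

We do not know whether exceptional speeds occur for $N=2,3$. Discarding countably many sizes of the control range is a familiar device in the theory of control sets \cite{CK}. Weak limits of a similar form were found in \cite{CLS} for fronts whose normal velocity changes sign.

Section \ref{sec:hom} contains the proof of Theorem \ref{th:main}, and Section \ref{sec:wulff} those of Theorems \ref{th:wulff} and \ref{th:iff}. Theorems \ref{th:rate} and \ref{th:two} are proved in Sections \ref{sec:rate} and \ref{sec:two}. The isoperimetric inequality is established in the Appendix. For the standard facts on viscosity solutions that we use, such as \eqref{eq:control} and the Lipschitz continuity of $u^\ep$ on bounded time intervals, we refer to \cite{BCD}.

\section{Homogenization}\label{sec:hom}

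We first collect some elementary facts. Let $M=1+\|V\|_\infty$ and let $L$ be the Lipschitz constant of $V$ in $x$. Trajectories are the solutions of $\gamma'=V(\gamma,s-r)+\alpha$ for measurable controls $|\alpha|\le1$. Hence $\Delta_t(z)$ is a compact, path connected subset of $B_{Mt}$. We denote its support function by $h(z,t;P)$, and we call $s\in\T$ the \emph{phase} of $z=(y,s)$. By \eqref{eq:control},
\begin{equation}\label{eq:err}
|u^\ep(x,t)-\bar u(x,t)|\le\ep\|Du_0\|_\infty\,d_H\big(\Delta_{t/\ep}(x/\ep,t/\ep),(t/\ep)\cR\big).
\end{equation}
Concatenation of trajectories shows that, for all $t\ge0$,
\begin{equation}\label{eq:delay}
\Delta_t(z')\subset\Delta_t(z)+B_{2M\tau}\quad\text{if $z$ leads to $z'$ in time $\tau$.}
\end{equation}

For $\sigma\ge0$, a \emph{$\sigma$-trajectory} is a curve as in \eqref{eq:traj} with $1$ replaced by $\sigma$. If $\gamma$ is a $\sigma$-trajectory on $[0,t]$, with $t\ge1$, and $|p|,|q|\le\delta/(L+2)$, then
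\begin{equation}\label{eq:pert}
r\mapsto\gamma(r)+(1-r/t)\,p+(r/t)\,q\quad\text{is a $(\sigma+\delta)$-trajectory.}
\end{equation}
In particular, the endpoints of a $0$-trajectory of duration at least one can be moved freely within the distance $r_0=1/(L+2)$.

For a trap $\cT$ the function $t\mapsto\sup_{z\in\cT}h(z,t;P)$ is subadditive. Its growth rate $\bar H_\cT(P)$ is the support function of a compact convex set $\cR_\cT\subset\cR_X=\cR$.

The proof of Theorem \ref{th:main} rests on four lemmas. The first one is the isoperimetric inequality. Let $I(m)$ be the least perimeter of a subset of $\T^N$ of measure $m$, and set
\[
\psi(m)=\big(m^{1-N}+(1-m)^{1-N}\big)^{-1/N}\qquad(0<m<1).
\]
If $f$ has zero mean and $|E|=m$, then $\int_Ef=-\int_{\T^N\setminus E}f$. H\"older's inequality on $E$ and on its complement therefore gives
\begin{equation}\label{eq:holder}
\Big|\int_Ef\Big|\le\psi(m)\|f\|_{L^N(\T^N)} .
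\end{equation}

\begin{Lemma}\label{lem:iso}
We have $I\ge\Lambda_N\psi$ in $(0,1)$. The inequality is strict if $N=2$.
\end{Lemma}

The second lemma refines the volume growth argument of \cite{CNS}. For waiting times in nonperiodic media see \cite{BIN,CS,Co}.

\begin{Lemma}\label{lem:wait}
There is $\Lambda'\in[\Lambda_N,4]$, depending only on $N$ and $L$, with $\Lambda'>\Lambda_2$ if $N=2$, such that the following holds. If $\beta<\Lambda'$, every integer $T>2+2N/(\Lambda'-\beta)$ is a waiting time.
\end{Lemma}

The third one is the cutting argument of \cite{Bu,TY}. We state it for an arbitrary trap, which will be needed in Section \ref{sec:rate}.

\begin{Lemma}\label{lem:cut}
Let $\cT$ be a trap. Assume that $d_H(\Delta_t(z),\Delta_t(z'))\le\kappa$ for all $z,z'\in\cT$ and $t\ge0$. Then $d_H(\Delta_t(z),t\cR_\cT)\le(2N^2+1)\kappa$ for all $z\in\cT$ and $t\ge0$.
\end{Lemma}

The last one draws the consequences of a waiting time.

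\begin{Lemma}\label{lem:cons}
If $T$ is a waiting time, then, for all $z\in X$, $t\ge0$ and $P\in\R^N$,
\[
d_H(\Delta_t(z),t\cR)\le4(2N^2+1)MT\qquad\text{and}\qquad\bar H(P)+\bar H(-P)\ge\frac{4|P|}{2+T\beta}.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Lemma \ref{lem:wait} gives a waiting time $T\le(12+2N)/(\Lambda'-\beta)$. The estimates follow from Lemma \ref{lem:cons} and \eqref{eq:err}.

(ii) For time-independent fields we omit the phase. If $u_0(x)=x_2$, then $u^\ep(\ep y,1)=\ep y_2+\ep h(y,1/\ep;e_2)$. Homogenization therefore fails if $h(y,t;e_2)/t$ has different asymptotics for two values of $y$.

Let $\beta\ge4$ and take
\[
V(x)=a(x_1)\,e_1+(-\sin2\pi x_1)_+\,e_2,\qquad a(x_1)=\beta\big(\tfrac14-\dist(x_1,\Z)\big).
\]
Then $|\dv V|=\beta$ a.e. Since $a(0)\ge1$ and $a(1/2)\le-1$, the comparison principle for ordinary differential equations shows that trajectories cannot leave the slab $\{0\le x_1\le1/2\}$. There $V_2=0$, so $h(0,t;e_2)\le t$. On $\{x_1=3/4\}$ we have $V=e_2$, so $h(\frac34e_1,t;e_2)\ge2t$.

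Now let $N=2$ and $\beta>2\sqrt\pi$. We optimize the profile of the sink used in \cite{CNS}. Fix a smooth $\zeta$ with $\zeta=1$ on $[0,1/4]$ and $\zeta=0$ on $[1/3,\infty)$. For $\rho<1/4$ define $V$ in $[-1/2,1/2]^2$ by
\[
V(x)=-\lambda\,\frac x\rho\quad\text{if }|x|\le\rho,\qquad V(x)=-\lambda\rho\,\zeta(|x|)\frac x{|x|^2}\quad\text{if }|x|\ge\rho .
\]
Then $\|\dv V\|_{L^2}^2=\lambda^2(4\pi+O(\rho^2))$, which equals $\beta^2$ for a small $\rho$ and a suitable $\lambda\ge1$. Trajectories cannot leave $B_\rho$, so $h(0,t;e_2)\le\rho$. On the other hand $V=0$ on $\{x_1=1/2\}$, so $h(\frac12e_1,t;e_2)\ge t$.
\end{proof}

We turn to the lemmas, leaving Lemma \ref{lem:iso} for the Appendix.

\begin{proof}[Proof of Lemma \ref{lem:wait}]
Let $m_0=\min\{|B_{r_0}|,1/2\}$ and let $\Lambda'$ be the minimum of the continuous function $I/\psi$ on $[m_0,1-m_0]$. It has the stated properties by Lemma \ref{lem:iso}, and because $I(1/2)\le2$ and $\psi(1/2)=1/2$.

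Fix $(y,s)$ and let $w$ solve $w_t=|Dw|+\la V,Dw\ra$ for $t>s$, with $w(\cdot,s)=-\dist(\cdot,y+\Z^N)$. Then $w\le0$, and $E(t)=\{w(\cdot,t)=0\}\subset\T^N$ is the set of all $x$ such that $(x,t)$ leads to $(y,s)$ in time $t-s$. We have to show that $E(s+T)=\T^N$.

Suppose that $x\notin E(s+T)$, and let $s+1\le t\le s+T-1$. By \eqref{eq:pert}, $E(t)$ contains a ball of radius $r_0$. So does its complement, which contains all the points reached from $(x,s+T)$ in time $s+T-t$. Hence $m(t)=|E(t)|$ belongs to $[m_0,1-m_0]$.

The Lipschitz functions $w_j=e^{jw}$ solve the same equation as $w$ almost everywhere. Thus, for $t_1<t_2$ in $[s+1,s+T-1]$,
\[
\int_{\T^N}w_j(\cdot,t_2)-\int_{\T^N}w_j(\cdot,t_1)=\int_{t_1}^{t_2}\!\!\int_{\T^N}\big(|Dw_j|-w_j\dv V\big)\,dx\,dt .
\]
As $j\to\infty$, $w_j(\cdot,t)$ decreases to $\mathbf 1_{E(t)}$. The lower semicontinuity of the total variation, Fatou's lemma and \eqref{eq:holder} give
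\begin{equation}\label{eq:vol}
m(t_2)-m(t_1)\ge\int_{t_1}^{t_2}\big(\Lambda'-\|\dv V(\cdot,t)\|_{L^N}\big)\,\psi(m(t))\,dt .
\end{equation}

Let $\Psi(m)=\int_0^m1/\psi$. Since $1/\psi(m)\le m^{1/N-1}+(1-m)^{1/N-1}$, we have $\Psi(1)\le2N$. By \eqref{eq:vol}, $m(t)+Ct$ is nondecreasing for some $C$. The same is true of $\Psi(m(t))+Ct$, with a larger $C$, because $\Psi$ is increasing and Lipschitz on $[m_0,1-m_0]$. Moreover \eqref{eq:vol} gives $(\Psi\circ m)'\ge\Lambda'-\|\dv V(\cdot,t)\|_{L^N}$ a.e. The increment of a nondecreasing function is at least the integral of its derivative. Therefore
\[
2N\ge\Psi(m(s+T-1))-\Psi(m(s+1))\ge(T-2)(\Lambda'-\beta),
\]
which contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
For fixed $P$, let $h^+(t)$ and $h^-(t)$ be the supremum and the infimum of $h(\cdot,t;P)$ over $\cT$. The first is subadditive and the second is superadditive, so $h^-(t)\le t\bar H_\cT(P)\le h^+(t)$. Since $h^+-h^-\le\kappa|P|$, the convex hull of $\Delta_t(z)$ is within Hausdorff distance $\kappa$ of $t\cR_\cT$. It remains to bound $\phi=\dist(\cdot,\Delta_t(z))$ by $2N^2\kappa$ on this hull.

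We use the following form of the Borsuk--Ulam theorem (\cite{HR,Bu}; see the proof of \cite[Lemma 2.1]{TY}). For every continuous $\eta:[0,t]\to\R^N$ there are $0=t_0\le\dots\le t_{N+1}=t$ and signs such that $\sum_j\pm(\eta(t_j)-\eta(t_{j-1}))=0$.

Apply this to $\eta=\gamma_1-\gamma_2$, where $\gamma_1,\gamma_2$ are trajectories from $z$. The increments of $\gamma_1$ on the intervals with sign $+$ and those of $\gamma_2$ on the other intervals add up to the midpoint of the two displacements. By assumption we can construct a trajectory from $z$, one interval after the other, which reproduces the first increment exactly and each of the others up to $\kappa$. It follows that, for all $p,q\in\R^N$,
\[
\phi\Big(\frac{p+q}2\Big)\le\frac{\phi(p)+\phi(q)}2+N\kappa .
\]
Every point of a segment $[p,q]$ is the midpoint of an endpoint and another point of the segment. Applying the inequality at a maximum point, we find $\max_{[p,q]}\phi\le\max\{\phi(p),\phi(q)\}+2N\kappa$. By Carath\'eodory's theorem, $N$ applications of this bound complete the proof.
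\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cons}]
Every point of $X$ leads to every other point in time less than $T+1\le2T$. By \eqref{eq:delay}, Lemma \ref{lem:cut} applies to $X$ with $\kappa=4MT$. This is the first estimate.

Let $u^\pm$ solve \eqref{eq:G} with $\ep=1$ and data $\pm\la P,\cdot\ra$. Set $w=u^++u^-$ and $W=\bar H(P)+\bar H(-P)\ge0$. The function $w$ is periodic in $x$, and $w=Wt+O(1)$ by the first estimate. Dynamic programming gives $w(x,t+T)\ge w(x+d,t)$ for all $d\in\Delta_T(x,t+T)$. Hence, with $\mu(t)=\min w(\cdot,t)$, we have $\osc w(\cdot,t)\le\mu(t+T)-\mu(t)$.

Let $k(t)=\|\dv V(\cdot,t)\|_{L^1(\T^N)}$. Since $Du^\pm$ has mean $\pm P$ and $\dv V$ has mean zero,
\[
\frac d{dt}\int_{\T^N}w=\int_{\T^N}\big(|Du^+|+|Du^-|-w\dv V\big)\ge2|P|-\frac12\big(\mu(t+T)-\mu(t)\big)k(t).
\]
The function $k$ is periodic with $\int_0^1k\le\beta$. So, for large integers $n$,
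\[
\int_0^n\big(\mu(t+T)-\mu(t)\big)k(t)\,dt=\int_n^{n+T}\mu k-\int_0^T\mu k\le nWT\beta+O(1).
\]
Integrating over $(0,n)$, dividing by $n$ and letting $n\to\infty$, we obtain $W\ge2|P|-WT\beta/2$.
\end{proof}

\section{Traps and convergence to the Wulff shape}\label{sec:wulff}

We need two lemmas, which are proved at the end of the section. Note that all the points of a minimal trap lead to each other, and that distinct minimal traps are disjoint.

\begin{Lemma}\label{lem:traps}
There are finitely many minimal traps $\cT_i$, and at least one. Given points $z_i\in\cT_i$, there is $T_0$ such that every point of $X$ leads to one of the $z_i$ in time at most $T_0$. If $X$ is the only trap, then also $z_1$ leads to every point of $X$ in bounded time.
\end{Lemma}

\begin{Lemma}\label{lem:ball}
If there is a waiting time, then, for every $K_0$ and $R>0$, some $K(t_0)$ contains a ball of radius $R$.
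\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th:wulff}]
The last sentence follows from Lemmas \ref{lem:wait} and \ref{lem:cons} and \eqref{eq:err}.

(i)$\Rightarrow$(ii). Let $o=(0,0)\in X$, and let $p$ be the greatest common divisor of the durations of the closed trajectories through $o$. For $y\in\T^N$, all the trajectories from $o$ to $(y,0)$ have the same duration modulo $p$, as one sees by appending a fixed return to $o$. Call this class $\ell(y)$. Every $(y,0)$ is the endpoint of a $0$-trajectory of unit duration from some $(y',0)$. By \eqref{eq:pert}, $\ell=\ell(y')+1$ on $y+B_{r_0}$. Thus $\ell$ is locally constant, hence constant, and so $p=1$.

It follows that every large integer is the duration of a closed trajectory through $o$. By Lemma \ref{lem:traps}, two points with the same phase are joined through $o$ in a bounded integer time. Inserting a closed trajectory at $o$, we can make this time equal to a fixed large $T$.

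(ii)$\Rightarrow$(iii). By Lemma \ref{lem:cons}, $\cW$ has an interior point $c$, and $d_H(\Delta_t(z),t\cR)\le R$ for some $R$ and all $z,t$. Hence $K(t)\subset K_0+t\cW+B_R$. Choose $t_0$ and $x_0$ with $x_0+B_R\subset K(t_0)$. If $t\ge t_0$ and $x\in x_0+(t-t_0)\cW$, then $x+\Delta_{t-t_0}(x,t)$ meets $x_0+B_R$, and so $x\in K(t)$. The two inclusions give (iii), because the convex set $\cW-c$ is a neighborhood of the origin.

(iii)$\Rightarrow$(i). If $K_0=\{y\}$, then $K(t)$ contains a unit cube for all large $t$. So every point of $X$ leads to every point of phase zero. Every point of $X$ is in turn reached from some point of phase zero. Hence all points lead to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Fix points $z_i=(y_i,0)\in\cT_i$. A closed trajectory in $\cT_i$ can be reached from $z_i$, repeated many times, and then joined back to $z_i$. So the mean velocities of the closed trajectories through $z_i$ are dense in $\cP_i$. Concatenating such trajectories shows that $\cP_i$ is convex. Clearly $\emptyset\ne\cP_i\subset\cR_{\cT_i}\subset\cR$.

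Assume that $\cP_i=\cR$ for all $i$. The limit which defines $\bar H$ is uniform for $|P|=1$, since all the functions involved are $M$-Lipschitz in $P$. Hence $\Delta_t(z)/t\subset\cR+B_{o(1)}$, uniformly in $z$. Given $\eta>0$, choose in each $\cT_i$ finitely many closed trajectories through $z_i$ whose mean velocities are $\eta$-dense in $\cR$. Then Lemma \ref{lem:traps} and \eqref{eq:delay} give $\cR\subset\Delta_t(z)/t+B_{\eta+C(\eta)/t}$ for all $z$. Thus $\Delta_t(z)/t\to\cR$ uniformly in $z$, and \eqref{eq:err} shows that $u^\ep\to\bar u$ locally uniformly.

Conversely, assume that $V$ homogenizes, and take $u_0=\la P,\cdot\ra$ and $\ep=1/n$. The function
\[
u^\ep(x,1)-\la P,x\ra=\tfrac1n\,h((nx,0),n;P)
\]
is $\frac1n\Z^N$-periodic and converges locally uniformly, so its oscillation tends to zero. Its maximum tends to $\bar H(P)$, because every trajectory has phase zero within unit time. Hence $h(z_i,n;P)/n\to\bar H(P)$. Every trajectory from $z_i$ can be closed in an additional time at most $T_0$, so that $h(z_i,n;P)\le n\max_{v\in\cP_i}\la P,v\ra+C|P|$. It follows that $\cR\subset\cP_i$.
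\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:traps}]
Let $\gamma$ be the $0$-trajectory through $z=(y,s)$, defined on $\R$. The points $(y',s-r)$ with $|r|<1$ and $|y'-\gamma(r)|<r_0$ form a neighborhood of $z$. By \eqref{eq:pert} they all lead to $(\gamma(2),s-2)$ in time at most $3$. By compactness there is a finite set $F\subset X$ such that every point leads to a point of $F$ in time at most $3$.

The relation ``leads to'' is a preorder on $F$. Choose one point $z_i$ in each equivalence class which leads to no other class. Every point of $X$ then leads to some $z_i$ in bounded time. Let $\cT_i$ be the set of points to which $z_i$ leads. If a point of $\cT_i$ leads to $z_j$, then $j=i$. So all the points of $\cT_i$ lead to $z_i$, and $\cT_i$ is a minimal trap. Every trap contains some $z_i$, so there are no other minimal traps. Replacing $z_i$ by another point of $\cT_i$ only increases $T_0$.

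The same covering argument with time reversed gives a finite set from which every point is reached in time at most $3$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Let $T$ be a waiting time. For integers $n$, let $F_n$ be the compact set $K(n)$ which corresponds to $K_0=\{0\}$, and let $A_n=F_n\cap\Z^N$. Periodicity gives $A_n+F_m\subset F_{n+m}$, and the waiting time gives $F_T+\Z^N=\R^N$. For a general $K_0$ the set $K(T)$ contains some $k\in\Z^N$, and then $K(T+n)\supset k+F_n$. So it suffices to find large balls in the sets $F_n$.

Let $G$ be the group generated by $(F_T-F_T)\cap\Z^N$. The sets $F_T+k+G$, indexed by the cosets $k+G$ in $\Z^N$, are closed and disjoint, and they form a locally finite cover of $\R^N$. By connectedness $G=\Z^N$.

Suppose that $x,x+k\in F_T$ with $k\in\Z^N$. Choose $a\in\Z^N$ with $x\in a+\Delta_T(a,0)$. Then $a,a+k\in A_{2T}$. Since $A_n+A_m\subset A_{n+m}$, the union of the sets $A_n-A_n$ is a group, and we have just seen that it contains $G$. So for each $i$ some $A_n$ contains two points which differ by $e_i$. Taking sums, we find for each $j$ an $A_n$ which contains a translate of $\{0,\dots,j\}^N$. For large $j$, the set $A_n+F_T\subset F_{n+T}$ contains a ball of radius $R$.
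\end{proof}

\section{The rate of convergence in the presence of traps}\label{sec:rate}

The idea in the plane is that a minimal trap contains a grid, and that a front which avoids this grid must follow a closed trajectory.

\begin{proof}[Proof of Theorem \ref{th:rate}{\rm(i)}]
By Theorem \ref{th:iff}, $\cP_i=\cR_{\cT_i}=\cR$ for all $i$. We write $\Delta_n(y)=\Delta_n(y,0)$, and we say that $x'\in\R^2$ is reached from $x\in\R^2$ in $n$ steps if $x'\in x+\Delta_n(x)$. The constants $C$ below depend only on $V$.

\emph{Step 1: the grid.} Fix $(y_1,0)\in\cT_1$. There are three closed trajectories through this point with affinely independent mean velocities. By repeating them we may assume that they have the same duration $T$. Consider the closed periodic set
\[
S=\Z^2+\bigcup_{j=1}^T\big(y_1+\Delta_j(y_1)\big).
\]
Since $y_1\in S$, every point of $S$ is reached in one step from a point of $S$.

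The path connected set $y_1+\Delta_T(y_1)$ contains three points of $y_1+\Z^2$ which are not collinear. So $S$ contains two infinite curves, invariant under linearly independent vectors $k_1,k_2\in\Z^2$, together with all their integer translates. The $j$th curve lies in a strip parallel to $k_j$ and separates the two sides of this strip. Hence there is $R$ such that
\begin{equation}\label{eq:grid}
\text{every curve in $\R^2\setminus S$ has diameter at most $R$.}
\end{equation}

The same construction in another minimal trap would give an unbounded curve, which must meet $S$. Therefore $\cT_1$ is the only minimal trap. By Lemma \ref{lem:traps}, every point of $X$ leads to every point of $S\times\{0\}$ in bounded time. With $\Delta_n(S)=\bigcup_{y\in S}\Delta_n(y)$, we deduce from \eqref{eq:delay} that $\Delta_n(S)\subset\Delta_n(z)+B_C$ for all $z\in X$.

Every trajectory has phase zero within unit time. Consequently a trap $\cT$ satisfies the hypothesis of Lemma \ref{lem:cut} as soon as
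\begin{equation}\label{eq:claim}
\Delta_n(y)\subset\Delta_n(S)+B_C\qquad\text{for all integers $n\ge0$ and all }(y,0)\in\cT .
\end{equation}
In view of \eqref{eq:err}, it is enough to prove \eqref{eq:claim} for $\cT=X$.

\emph{Step 2: an alternative.} Let $x\in y+\Delta_n(y)$. For $j\ge0$, let $F_j$ be the set of points from which $x$ is reached in $j$ steps. It is path connected, $F_{j+1}\subset F_j+B_M$, and $y\in F_n$. Let $J\le\infty$ be the least $j$ such that $F_j$ meets $S$. By Step 1, $F_j$ meets $S$ for all $j\ge J$.

If $J\le n$, we follow a curve in $F_n$ from $y$ until it first meets $S$, at a point $y'$. Then $|y-y'|\le R$, and so $x-y\in\Delta_n(S)+B_R$.

Assume now that $J>n$. Let $x_j\in F_j$ be the point from which $x$ is reached in $j$ steps along a $0$-trajectory. By the pigeonhole principle there are $0\le a<b\le C$ and $k\in\Z^2$ with $|x_b+k-x_a|\le r_0$. By \eqref{eq:pert}, $x_a$ is reached from $x_a-k$ in $b-a$ steps. This is a closed trajectory, so $v=k/(b-a)\in\cR$. Moreover $x_a-lk\in F_{a+l(b-a)}$ for all integers $l\ge0$. Thus every $F_j$ contains a point within distance $C$ of $x-jv$. By \eqref{eq:grid}, $F_j$ has diameter at most $R$ for $j<J$. Therefore
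\begin{equation}\label{eq:tube}
F_j\subset x-jv+B_C\qquad\text{for all finite }j\le J.
\end{equation}
In particular $x-y\in nv+B_C$. To obtain \eqref{eq:claim} it remains to show that $nv\in\Delta_n(S)+B_C$.

\emph{Step 3: conclusion.} Suppose first that $(y,0)\in\cT_1$. Then $y$ is reached from a point of $S$, so $J<\infty$. A trajectory which goes from a point of $S\cap F_J$ to $x$ in $J$ steps is in $F_{J-n}$ after $n$ steps. By \eqref{eq:tube}, its displacement during these $n$ steps is within $C$ of $nv$. This proves \eqref{eq:claim} for $\cT_1$.

Lemma \ref{lem:cut}, applied to $\cT_1$, now gives $n\cR=n\cR_{\cT_1}\subset\Delta_n(y_1)+B_C$. Hence $nv\in\Delta_n(S)+B_C$ for every $v\in\cR$, and \eqref{eq:claim} holds for $X$.
\end{proof}

In the slow example the fastest trajectories lie on the boundary of a trap, and this boundary can only be approached very slowly.

\begin{proof}[Proof of Theorem \ref{th:rate}{\rm(ii)}]
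Write $x=(x',x_N)$, set $\rho(x)=\dist(x',\Z^{N-1})-\frac14$, and take
\[
V=a(\rho)\,D\rho+b(\rho)\,e_N .
\]
Here $a,b$ are smooth, nonnegative and compactly supported in $(-\frac18,\frac18)$. We require that $g=1-a$ be positive except for $g(0)=0$, that $b(0)=2$, that $b=0$ outside $[-\frac1{16},\frac1{16}]$, and that
\[
g(\rho)\le\rho^4/8\quad\text{and}\quad b(\rho)\le2-\rho^2\qquad\text{for }|\rho|\le\tfrac1{16}.
\]
Then $V$ is smooth, and
\begin{equation}\label{eq:speed}
b+\sqrt{1-a^2}\le2-\tfrac12\min\{|\rho|,\tfrac1{16}\}^2 .
\end{equation}

For $0<\theta<1$ let $\lambda_\theta=\theta a/\sqrt{1-\theta^2a^2}\ge0$. Along a trajectory, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:calib}
\gamma_N'-\lambda_\theta(\rho)\rho'\le b-\lambda_\theta a+\sqrt{1+\lambda_\theta^2}\le b+\sqrt{1-\theta^2a^2}.
\end{equation}
The term $\lambda_\theta(\rho)\rho'$ is the derivative of a bounded function. Taking $\theta$ close to $1$, and noting that $\gamma_N'\ge-1$, we find that, uniformly over all trajectories,
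\begin{equation}\label{eq:vert}
-t\le\gamma_N(t)-\gamma_N(0)\le2t+o(t).
\end{equation}

\emph{The field homogenizes.} It vanishes in the set $Z=\{\rho\ge\frac18\}$, which is connected in $\T^N$. Every point leads to $Z$ in bounded time, by moving radially outwards. All the points of $Z\times\T$ lead to each other in bounded time. So there is only one minimal trap $\cT_1$. It contains $\{\rho>0\}\times\T$, since $a<1$ there.

A line parallel to $e_N$ can be travelled at any constant velocity between $b-\sqrt{1-a^2}$ and $b+\sqrt{1-a^2}$. If the velocity is rational, this is a closed trajectory. Taking lines in $Z$ and lines with $\rho\downarrow0$, we see that the convex set $\cP_1$ contains the segment $[-e_N,2e_N]$.

Consider a trajectory on $[0,t]$, and let $\tau$ be its first time in $Z$, or $\tau=t$ if there is none. Up to time $\tau$ the displacement in $x'$ is bounded. By \eqref{eq:vert}, the displacement on $[0,\tau]$ is within $o(t)$ of $\tau\cP_1$. The remaining part, if any, lies in $\cT_1$ and can be closed in bounded time. Its displacement is therefore within a constant of $(t-\tau)\cP_1$. Hence $\cR=\cP_1$, and $V$ homogenizes by Theorem \ref{th:iff}. We have also shown that $\bar H(e_N)=2$.

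If $N\ge3$, the coordinate lines through $(\frac12,\dots,\frac12)$ lie in $Z$. Thus $\pm e_j\in\cR$ for all $j$, and $\bar H(P)\ge\max_j|P_j|$.

\emph{The convergence is slow.} Let $\rho_*'=-g(\rho_*)$ with $\rho_*(0)=\frac1{16}$. A trajectory from $\frac12e_1$ starts with $\rho=\frac14$ and satisfies $\rho'\ge-g(\rho)$. So $\rho\ge\rho_*(t)>0$ on $[0,t]$. Moreover $\int_0^t\lambda_\theta(\rho)\rho'\le0$, because $\frac14$ lies to the right of the support of $\lambda_\theta$. Integrating \eqref{eq:calib}, letting $\theta\to1$ and using \eqref{eq:speed}, we get $h(\frac12e_1,t;e_N)\le t(2-\frac12\rho_*(t)^2)$. For $u_0=x_N$ this means that
\[
(\bar u-u^\ep)(\tfrac\ep2e_1,1)\ge\tfrac12\rho_*(1/\ep)^2 .
\]

Choose $t_j\uparrow\infty$ such that $\omega(1/t)\le2^{-2j-3}$ for $t\ge t_j$. We may take $g$ so flat at $0$ that $g\le2^{-j-1}/t_{j+1}$ on $[2^{-j-1},2^{-j}]$ for all $j\ge4$. Then $\rho_*$ needs a time at least $t_{j+1}$ to cross this interval. Hence $\frac12\rho_*(t)^2\ge2^{-2j-3}\ge\omega(1/t)$ for $t_j\le t\le t_{j+1}$.
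\end{proof}

\section{Two-scale limits for arbitrary advection}\label{sec:two}

Let $\Delta^\sigma_t(z)$ be the set of displacements of the $\sigma$-trajectories from $z$, and set $\Gamma^\sigma_t(z)=\Delta^\sigma_t(z)/t$. The next lemma says that a mean velocity observed at one time scale can be reproduced at all the others, provided that the laminar speed is slightly increased.

\begin{Lemma}\label{lem:graph}
For all $\sigma,\delta>0$ there is $C$ such that $\Gamma^\sigma_t(z)\subset\Gamma^{\sigma+\delta}_{t'}(z)+B_{C/t+C/t'}$ for all $z\in X$ and $t,t'\ge1$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th:two}{\rm(i)}]
Let $\underline\phi^\sigma(z,v)$ and $\overline\phi^\sigma(z,v)$ be the lower and upper limits, as $t\to\infty$, of the continuous functions $\dist(v,\Gamma_t^\sigma(z))$. They are measurable, and $1$-Lipschitz in $v$. By Lemma \ref{lem:graph},
\[
\overline\phi^{\sigma+\delta}\le\underline\phi^\sigma\le\overline\phi^\sigma\qquad\text{for all }\sigma,\delta>0.
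\]
Let $\Sigma$ be the set of discontinuities of the nonincreasing function $\sigma\mapsto\int_X\int_{\R^N}\overline\phi^\sigma e^{-|v|}\,dv\,dz$. If $\sigma\notin\Sigma$, then $\underline\phi^\sigma=\overline\phi^\sigma$ a.e. So, for a.e. $z$, the distance functions converge for every $v$. Since the sets $\Gamma^\sigma_t(z)$ lie in a fixed ball, they converge in the Hausdorff distance to a compact set $\cR(z)$. For the remaining $z$ we put $\cR(z)=\{0\}$.

The functions $e_T(z)=\sup_{t\ge T}d_H(\Gamma_t^\sigma(z),\cR(z))$ are uniformly bounded and tend to zero a.e. as $T\to\infty$. By the control formula, the difference in \eqref{eq:two} is at most $t\|Du_0\|_\infty e_T(x/\ep,t/\ep)$ for $t\ge\ep T$, and it is $O(\ep T)$ for $t\le\ep T$. On a bounded set, the upper limit of its $L^1$ norm is therefore at most $C\int_Xe_T$. Letting $T\to\infty$ gives \eqref{eq:two}. The weak convergence follows by periodic averaging, since $U$ is Lipschitz in $(x,t)$ uniformly in $z$.
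\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}{\rm(ii)}]
For a small $\eta\in(0,\frac14)$ let
\[
V(x)=\big(a(x_1),\,b(x_2),\,c(x_2),\,\chi(x_1)(2+\cos2\pi x_3),\,0,\dots,0\big).
\]
The functions $a,b,c,\chi$ are Lipschitz and $1$-periodic. We take $a=1+|x_1|$ on $[-\frac14,\frac14]$ and $a(\frac12)=-1$; $b=-x_2^2$ and $c=x_2$ on $[0,\frac12]$; and $\chi=(1-|x_1|/\eta)_+$ on $[-\frac12,\frac12]$. Let $\Omega=\{-\eta<y_1<0,\ \frac15<y_2<\frac14\}\subset\T^N$. For $y\in\Omega$ set
\[
G(y,t)=\int_0^t\Big(2+\cos2\pi\big(y_3+\log(1+y_2r)\big)\Big)\,dr .
\]
We claim that, for $t\ge1$ and with $C$ independent of $\eta$,
\begin{equation}\label{eq:hist}
|h(y,t;e_4)-G(y,t)|\le C(\sqrt\eta\,t+\sqrt t).
\end{equation}

The constant control $-e_1$ gives $\gamma_1=y_1e^{-r}$, $\gamma_2=y_2/(1+y_2r)$ and $\gamma_3=y_3+\log(1+y_2r)$. Hence $h(y,t;e_4)\ge G(y,t)-3$.

For the upper bound consider any control $\alpha=(\alpha_1,\tilde\alpha)$ on $[0,t]$. While $|\gamma_1|\le\frac14$ we have $\gamma_1'\ge|\gamma_1|+\frac12|\tilde\alpha|^2$. Let $\tau_0\le\tau$ be the last times in $[0,t]$ at which $\gamma_1\le0$ and $\gamma_1\le\eta$ respectively. After $\tau$, $\gamma_1$ remains in $[\eta,\frac12]$, so that $\gamma_4'\le1$. Differentiating $e^r\gamma_1$ on $[0,\tau_0]$ and $e^{-r}\gamma_1$ on $[\tau_0,\tau]$, we obtain
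\[
\int_0^{\tau_0}e^r|\tilde\alpha|^2\,dr\le2\eta,\qquad\int_{\tau_0}^{\tau}e^{\tau-r}|\tilde\alpha|^2\,dr\le2\eta .
\]
With $\tau_1=(\tau-\sqrt t)_+$, the Cauchy--Schwarz inequality gives
\[
\int_0^{\tau_1}(1+r)^2|\tilde\alpha|\,dr\le C\sqrt\eta\,\big(1+(1+t)^2e^{-\sqrt t/2}\big)\le C\sqrt\eta .
\]

The function $q=1/\gamma_2-r$ starts in $(4,5)$, and $q'=-\alpha_2(r+q)^2$ as long as $q\in[3,6]$. So, if $\eta$ is small, $|q-q(0)|\le C\sqrt\eta$ on $[0,\tau_1]$. Since $\gamma_3'=1/(r+q)+\alpha_3$, it follows that $|\gamma_3-y_3-\log(1+y_2r)|\le C\sqrt\eta$ on $[0,\tau_1]$. The interval $[\tau_1,\tau]$ contributes at most $4\sqrt t$ to the increment of $\gamma_4$. On $[\tau,t]$, $\gamma_4'$ is at most the integrand of $G$. This proves \eqref{eq:hist}.

Computing $G$, we find that, uniformly in $\Omega$ as $t\to\infty$,
\[
\frac{h(y,t;e_4)}t=2+\operatorname{Re}\frac{e^{2\pi iy_3}(y_2t)^{2\pi i}}{1+2\pi i}+O(\sqrt\eta)+o(1).
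\]
Suppose that \eqref{eq:two} holds. Take $u_0=x_4$ and $\ep=1/n$, and integrate against $t^{-1}\mathbf 1_\Omega(nx)e^{-2\pi inx_3}$ over $[0,1]^N\times[1,2]$. Since $(U-x_4)/t$ depends only on $z\in X$, the sequence
\[
\frac1n\int_n^{2n}\!\!\int_\Omega\frac{h(y,t;e_4)}t\,e^{-2\pi iy_3}\,dy\,dt=\eta\big(c_0\,n^{2\pi i}+O(\sqrt\eta)\big)+o(1)
\]
must converge. Here $c_0=\frac1{2(1+2\pi i)}\int_{1/5}^{1/4}r^{2\pi i}\,dr\int_1^2r^{2\pi i}\,dr\ne0$. This is impossible for small $\eta$, because $n^{2\pi i}$ accumulates at every point of the unit circle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Fix $z=(y,s)$ and an integer $q\ge\sqrt N(L+2)/\delta$. Consider the directed graph whose vertices are the $n=q^N$ classes modulo $\Z^N$ of the grid $y+q^{-1}\Z^N$. It has an edge with label $e$ from $p$ to $p+e$ whenever these are grid points and $e\in\Delta_1^{\sigma+\delta}(p,s)$. The labels are bounded. A walk from $y$ with $l$ edges, whose labels add up to $e$, shows that $e\in\Delta_l^{\sigma+\delta}(z)$.

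Let $d\in\Delta^\sigma_t(z)$. Round the positions of the corresponding $\sigma$-trajectory at integer times to the nearest grid points. By \eqref{eq:pert}, this gives a walk from $y$ whose pair (total label, length) is within $C$ of $(d,t)$. By erasing loops, we split its edges into a path and a number of cycles, all of length at most $n$. The pairs of these cycles add up to a vector within $C$ of $(d,t)$. By Carath\'eodory's theorem for cones, this vector equals $\sum_j\lambda_j(d_j,l_j)$, where $\lambda_j\ge0$ and the $(d_j,l_j)$ are the pairs of at most $N+1$ of the cycles.

Each of these cycles has a vertex on the original walk. So there is a walk from $y$, of length at most $(N+1)n$, which meets them all. Insert the $j$th cycle $\lfloor\lambda_jt'/t\rfloor$ times. The pair of the resulting walk is within $C(1+t'/t)$ of $(t'/t)(d,t)$. Shortening or prolonging the corresponding $(\sigma+\delta)$-trajectory to the duration $t'$, and dividing by $t'$, we obtain the claim.
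\end{proof}

\section{Appendix}

We prove Lemma \ref{lem:iso}. The profile $I$ is continuous and symmetric about $1/2$. We use the following known facts; see also \cite{Mi} for an account of the isoperimetric problem on tori and cubes.
\begin{itemize}
\item[(a)] If $N=2$, then $I(m)=\min\{2\sqrt{\pi m},2\}$ for $m\le1/2$ \cite{HHM}.
\item[(b)] On a closed $N$-manifold of nonnegative Ricci curvature, $I^{N/(N-1)}$ is concave \cite{Ba}. In particular $I(m)/m^{1-1/N}$ is nonincreasing.
\item[(c)] If $\Phi$ is the standard Gaussian distribution function, then $I(\Phi(\zeta))\ge2e^{-\zeta^2/2}$ for all $\zeta\in\R$ \cite{BM,Ros}.
\end{itemize}
To check the constant in (c), recall that, by symmetrization, $I$ is the profile of the cube $(0,1/2)^N$ with its normalized measure. This cube is the image of Gauss space under the map $(\Phi(\zeta_j)/2)_j$, which preserves the measure and has Lipschitz constant $1/(2\sqrt{2\pi})$.

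\begin{proof}[Proof of Lemma \ref{lem:iso}]
By symmetry we may assume that $m\le1/2$. If $N=2$, then $\psi(m)=\sqrt{m(1-m)}$, and the strict inequality follows from (a), since $\sqrt\pi<2$.

Let $N\ge3$. Put $x=1-2m$, and define $\Theta(x)=e^{-\zeta^2/2}$, where $m=\Phi(\zeta)$. Differentiation gives $\Theta(0)=1$, $\Theta'(0)=0$ and $\Theta''=-\pi/(2\Theta)$. We claim that
\begin{equation}\label{eq:gauss}
\Theta(x)>1-\tfrac78x^2\qquad\text{for }0<x\le\tfrac35 .
\end{equation}
This holds for small $x$, since $\pi/4<7/8$. If it holds on $(0,x)$ with $x\le3/5$, then $1/\Theta(r)\le1/(1-r^2)\le1+\frac{25}{16}r^2$ on this interval. Integrating twice, we get
\[
\Theta(x)\ge1-\frac\pi2\Big(\frac{x^2}2+\frac{25\,x^4}{192}\Big)\ge1-\frac{35\pi}{128}\,x^2>1-\frac78x^2 .
\]
So there is no first point at which \eqref{eq:gauss} fails.

Assume that $1/5\le m\le1/2$, so that $y=x^2\le9/25$. By (c) and \eqref{eq:gauss}, $I(m)\ge2(1-\frac78y)$. The number $1/\psi(m)$ is the $L^N(\T^N)$ norm of a function which equals $1/m$ on a set of measure $m$ and $1/(1-m)$ elsewhere. It is thus nondecreasing in $N$, and comparison with $N=3$ gives
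\[
(2\psi(m))^3\le\frac{(1-y)^2}{1+y}.
\]
Now
\[
(8-7y)^3(1+y)-512(1-y)^2=y\,(192-680y+833y^2-343y^3)\ge y\,(192-680y+700y^2)\ge0,
\]
because $343y\le133$ and the last quadratic has negative discriminant. Hence $2\psi(m)\le1-\frac78y$, and $I(m)\ge4\psi(m)$.

Finally, the bound above gives $I(1/5)\ge1.37$. Since $1.37^3>64/25$, we have
\[
I(1/5)>4\,(1/5)^{2/3}\ge4\,(1/5)^{1-1/N}.
\]
By (b), $I(m)\ge4m^{1-1/N}\ge4\psi(m)$ for all $m\le1/5$.
\end{proof}

\end{document}
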